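\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\El}{\mathcal{L}}
\newcommand{\Non}{\mathcal{N}}
\newcommand{\GT}{\widetilde{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxb}{\bar{\mathbf{x}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ad}{\mathrm{ad}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{A short proof of diffusive stability for planar wave trains under nonlocalized perturbations}
\author{Claude}
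\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Rijk and Sandstede proved that spectrally stable planar wave trains in reaction-diffusion systems are nonlinearly stable under perturbations that have Gaussian decay away from a line and need not decay along it. We give a short, self-contained proof. To estimate the solution at a given point, we compare it with a single translate of the wave train, selected by the value of the phase at that point. The difference solves a semilinear equation, so parabolic smoothing over one unit of time bounds its derivatives with no loss of decay. Stability then follows by induction on a single inequality. The required Green's function bound comes from a Fourier series and the perturbation of a simple eigenvalue. The argument also covers fully localized perturbations, needs no derivatives of the data, and removes the logarithms from the original estimates.
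\end{abstract}

\section{Introduction}

This paper concerns periodic travelling waves of the reaction-diffusion system
\begin{equation}\label{RD}
u_t = D(u_{xx}+u_{yy}) + f(u), \qquad (x,y)\in\R^2,\quad t\ge0,\quad u\in\R^n,
\end{equation}
with a symmetric, positive-definite matrix $D$ and $f\in C^2(\R^n,\R^n)$. A \emph{planar wave train} is a solution $u_\infty(kx-\omega t)$ with $k\neq0$, $\omega\in\R$ and a nonconstant $1$-periodic profile $u_\infty$. The linearization about such a wave has continuous spectrum reaching the origin, so one can hope for diffusive decay at best.

On the real line, diffusive stability of periodic waves has been proved by renormalization~\cite{SCH,SSSU}, by $L^p$-estimates~\cite{JZ} and by pointwise estimates~\cite{JUN}. In the plane, de Rijk and Sandstede~\cite{RS} showed that localization in one direction is enough. A small perturbation with Gaussian decay in the distance from an arbitrary line decays like $t^{-1/2}$, and like $t^{-1}\log t$ after a phase correction. Our purpose is to give a short proof of their theorem.

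Let us recall where the difficulty lies. With $\zeta=kx-\omega t$, one introduces a phase $\psi(\zeta,y,t)$ as in~\cite{DSSS,JZ} and studies
\[
v(\zeta,y,t)=u(\zeta+\psi(\zeta,y,t),y,t)-u_\infty(\zeta).
\]
This function decays faster than $u-u_\infty$, but its equation is quasilinear, and Duhamel's formula loses derivatives. In~\cite{RS} they are recovered from $u-u_\infty$. Since that function decays too slowly, the proof couples estimates for both perturbations and many of their derivatives, through integrations by parts and interpolation.

We work instead with the family of constant shifts
\[
h_c(\zeta,y,t)=u(\zeta+c,y,t)-u_\infty(\zeta),\qquad c\in\R.
\]
By translation invariance, every $h_c$ solves the same semilinear equation as $u-u_\infty$. Given a point, we take for $c$ the value of $\psi$ there. Near that point, $h_c$ is as small as $v$ and the \emph{derivatives} of $\psi$, and by parabolic smoothing so are the derivatives of $h_c$. No derivative of $v$ is ever estimated. Moreover, this bound uses $v$ only at a time one unit earlier, and the equation for $\psi$ contains a delay. The nonlinear argument is therefore an induction over unit time intervals, and requires neither local existence theory for $(v,\psi)$ nor continuity of weighted norms.

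The linear analysis shrinks as well, because we need no derivative of the remainder in the Green's function decomposition. We prove the remaining bound without resolvent kernels or Laplace inversion, by treating the linearization as periodic in both variables, which makes the set of frequencies compact.

\begin{rem}
The phase ansatz is due to~\cite{DSSS}. The decomposition of the Green's function, its cut-off in time and the integral equation for $\psi$ follow~\cite{JZ,JUN,RS}. The idea of taking regularity from an auxiliary semilinear equation is in~\cite{RS}, and was used again for bounded perturbations on the line in~\cite{dR}. Closest to our argument is that of Zumbrun~\cite{ZUM}, who derives energy estimates for the forward-modulated perturbation $u-u_\infty(\cdot-\psi)$ and transfers them to $v$ by an equivalence of norms; see~\cite{AdR1,AdR2} for versions in uniformly local spaces. Freezing the phase, much as one freezes coefficients in Schauder theory, makes both of these steps unnecessary here.
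\end{rem}

\begin{rem}
Our linear argument combines known ideas. It is Nagaev's spectral method for local limit theorems~\cite{NAG}, with exponential weights as in Davies~\cite{DAV}; compare~\cite{COE} for convolution powers. Complex frequency shifts are standard in pointwise stability theory~\cite{ZH,JUN,RS}. For planar fronts, de Rijk and van Winden~\cite{RW} have already replaced resolvent kernel bounds by semigroup and perturbation arguments.
\end{rem}

\section{Main results}

In the co-moving coordinates $\bx=(\zeta,y)$, the wave train is a steady state of
\begin{equation}\label{comove}
u_t=\A u+f(u),\qquad \A=D(k^2\partial_\zeta^2+\partial_y^2)+\omega\partial_\zeta .
\end{equation}
We write $\be=(1,0)$ and $\nabla=(\partial_\zeta,\partial_y)$, and regard $u_\infty$ as a function of $\bx$ when convenient.

\subsection{Spectral stability}

The linearization is $\El=\A+f'(u_\infty)$. The profile equation gives $u_\infty\in C^4$ and $\El u_\infty'=0$. For $\nu\in\C^2$, define the Bloch operators on $L^2_{\mathrm{per}}([0,1],\C^n)$ by
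\[
L_\nu=D\big(k^2(\partial_\zeta+i\nu_1)^2-\nu_2^2\big)+\omega(\partial_\zeta+i\nu_1)+f'(u_\infty),
\]
and let $\Omega=[-\pi,\pi]\times\R$. Our hypotheses are those of~\cite{RS}.

\begin{defi}
The wave train is \emph{spectrally stable} if, for some $\eta,\varepsilon>0$,
\begin{itemize}
\item[(D1)] the only spectrum of $L_0$ in $\Re\lambda\ge-\eta$ is an algebraically simple eigenvalue at $0$;
\item[(D2)] $\Re\sigma(L_\nu)\le-\eta|\nu|^2$ whenever $\nu\in\Omega$ and $|\nu|\le\varepsilon$;
\item[(D3)] $\Re\sigma(L_\nu)<-\eta$ whenever $\nu\in\Omega$ and $|\nu|\ge\varepsilon$.
\end{itemize}
\end{defi}

We assume (D1)--(D3) from now on. Let $u_\ad$ be the real $1$-periodic function with $L_0^*u_\ad=0$ and $\int_0^1u_\ad\cdot u_\infty'\,d\zeta=1$, and put
\[
\alpha=\omega+2k^2\int_0^1u_\ad\cdot Du_\infty''\,d\zeta .
\]

\subsection{Statement of results}

Let $P$ be an orthogonal projection of $\R^2$ of rank $r\in\{1,2\}$. For $M>0$ we set
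\[
\Gamma(\bx,t)=(1+t)^{-r/2}\exp\left(-\frac{|P(\bx+\alpha t\be)|^2}{M(1+t)}\right).
\]
The symbol $\partial^b$ denotes a derivative in $(\zeta,y,t)$ with multi-index $b$.

\begin{theo}\label{main}
Assume (D1)--(D3). There is an $m>1$ such that for each $M>m$ there exist $C,E_0>0$ with the following property. If $v_0\colon\R^2\to\R^n$ is continuous and $|v_0|\le E\,\Gamma(\cdot,0)$ for some $E\le E_0$, then~\eqref{comove} has a global classical solution $u$ with $u(0)=u_\infty+v_0$. For $t>0$ it satisfies, pointwise in $\bx$,
\begin{equation}\label{unshifted}
|u-u_\infty|\le CE\,\Gamma,\qquad |\nabla(u-u_\infty)|\le CE(1+t^{-1/2})\Gamma,\qquad |u_y|\le CEt^{-1/2}\Gamma .
\end{equation}
Moreover, there is a smooth function $\psi\colon\R^2\times[0,\infty)\to\R$ such that $\psi$ and
\begin{equation}\label{defv}
v(\bx,t)=u(\bx+\psi(\bx,t)\be,t)-u_\infty(\zeta)
\end{equation}
satisfy, for $t\ge0$,
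\begin{equation}\label{shifted}
|\psi|\le CE\,\Gamma,\qquad |v|+\sum_{1\le|b|\le3}|\partial^b\psi|\le CE(1+t)^{-1/2}\Gamma .
\end{equation}
\end{theo}

Taking $r=1$ and decreasing $E_0$ until $2CE_0\le1$, we obtain the following.

\begin{cor}\label{line}
Assume (D1)--(D3) and let $(\beta,\gamma)$ be a unit vector. There exist $M>1$ and $E_0>0$ such that every continuous $v_0$ with $|v_0|\le E_0e^{-|\beta\zeta+\gamma y|^2/M}$ gives rise to a global solution $u$ and a smooth phase $\psi$ with
\[
|u-u_\infty|,\ |\psi|\le\frac{g}{\sqrt{1+t}},\qquad |\nabla(u-u_\infty)|\le\frac{g}{\sqrt t},\qquad |v|,\ |\partial^b\psi|\le\frac{g}{1+t}
\]
for $1\le|b|\le3$, where $g=\exp\big(-|\beta\zeta+\gamma y+\alpha\beta t|^2/(M(1+t))\big)$.
\end{cor}

This contains the main result of~\cite{RS}, Theorem~2.2 there, which also assumes $f\in C^3$ and weighted bounds on two derivatives of $v_0$, and has an extra factor $\log(2+t)$ in the estimate for $v$. In the same way, the case $r=2$ contains the result~\cite[Theorem~2.3]{RS} on fully localized perturbations, again without logarithms.

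Section~\ref{sec:green} contains the linear estimates, with the long-time bound proved in Appendix~\ref{app}. We construct the phase in Section~\ref{sec:scheme} and prove Theorem~\ref{main} in Section~\ref{sec:nonlinear}. Constants $C$ may depend on the system, the wave train, $m$ and $M$, but not on $v_0$, $E$, the shift $c$, or position and time.

We use only the following textbook facts. If $f\in C^2$ is globally Lipschitz, then bounded continuous data give a global solution of~\eqref{comove}, which is bounded on bounded time intervals and classical for $t>0$. The operator $\partial_t-\El$ has a Green's function that is continuous for $t>0$, and bounded classical solutions with bounded continuous forcing obey Duhamel's formula~\cite{FRI}. A sectorial operator with negative spectral bound generates an exponentially decaying semigroup~\cite{HEN}. In an analytic family of operators with fixed domain, an isolated simple eigenvalue and its spectral projection vary analytically~\cite[Chapter~VII]{KAT}.

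\section{Green's function decomposition and pointwise estimates}\label{sec:green}

\subsection{Consequences of the spectral assumptions}

The coefficients of $\El$ are $\Z^2$-periodic. For $\nu\in\C^2$ we may therefore consider $\El_\nu=e^{-i\nu\cdot\bx}\El e^{i\nu\cdot\bx}$ on $L^2(\T^2,\C^n)$, where $\T^2=\R^2/\Z^2$. These operators have domain $H^2(\T^2,\C^n)$, are sectorial with compact resolvent, and depend polynomially on $\nu$. Let $Q=[-\pi,\pi]^2$.

\begin{lem}\label{spec}
For $\xi\in Q$, the spectrum of $\El_\xi$ lies in $\Re\lambda<0$, except for a simple eigenvalue $0$ when $\xi=0$. The corresponding spectral projection $\Pi_0$ has integral kernel $u_\infty'(\zeta)u_\ad(\bar\zeta)^\top$. For small $\nu\in\C^2$, the continuation $\lambda(\nu)$ of this eigenvalue satisfies
\[
\lambda(\nu)=\Lambda(\nu)+O(|\nu|^3),\qquad \Lambda(\nu)=i\alpha\nu_1-\theta\nu_1^2-d_\perp\nu_2^2,
\]
with real constants $\theta,d_\perp\ge\eta$.
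\end{lem}

\begin{proof}
On the Fourier mode $e^{2\pi ily}$, $l\in\Z$, the operator $\El_\nu$ acts as $L_{\nu+(0,2\pi l)}$. The first two statements thus follow from (D1)--(D3), and $\lambda(\nu)$ is the eigenvalue of $L_\nu$ near $0$. It is even in $\nu_2$, because $L_\nu$ is. Since $\El$ is real, $\lambda(-\xi)=\overline{\lambda(\xi)}$ for real $\xi$, so the second-order Taylor coefficients are real. First-order perturbation theory gives $\partial_{\nu_1}\lambda(0)=\int_0^1u_\ad\cdot(2ik^2Du_\infty''+i\omega u_\infty')\,d\zeta=i\alpha$. Finally, (D2) gives $\theta,d_\perp\ge\eta$.
\end{proof}

\subsection{Pointwise Green's function estimates}

All estimates are expressed through the drifting heat kernel
\[
H_t(\bx)=\frac1{\pi mt}\exp\left(-\frac{|\bx+\alpha t\be|^2}{mt}\right),\qquad H_t*H_s=H_{t+s}.
\]
An upper bound by $CH_t$ remains valid, with a new constant, when $m$ is increased. We begin with the usual short-time estimate.

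\begin{lem}\label{short}
Let $m$ be sufficiently large. Suppose that $W$ is a bounded continuous mild solution of $W_t=\A W+F$ on $\R^2\times[s,t]$, and that $|F|\le\ell|W|$ pointwise. Then
\[
|W(t)|+\sqrt{t-s}\,|\nabla W(t)|\le Ce^{C(t-s)}H_{t-s}*|W(s)|,
\]
where $C$ depends on $\ell$. The same holds if $W$ is a pair of $\R^n$-valued functions, with $\A$ acting on each.
\end{lem}

\begin{proof}
We may take $s=0$. In an eigenbasis of $D$, the kernel $G_0$ of $e^{t\A}$ is a diagonal matrix of heat kernels with drift $\omega$. Since $2|\bx+\omega t\be|^2\ge|\bx+\alpha t\be|^2-2(\alpha-\omega)^2t^2$, we have $|G_0|+\sqrt t\,|\nabla G_0|\le C_0e^{C_0t}H_t$ for large $m$. Duhamel's formula gives
\[
|W(t)|\le C_0e^{C_0t}H_t*|W(0)|+\ell C_0\int_0^te^{C_0(t-\tau)}H_{t-\tau}*|W(\tau)|\,d\tau .
\]
We iterate this inequality, using $H_{t-\tau}*H_\tau=H_t$. The remainder tends to zero because $W$ is bounded, and we obtain $|W(t)|\le C_0e^{C_0(1+\ell)t}H_t*|W(0)|$. Inserting this into the gradient of Duhamel's formula gives the bound on $\nabla W$.
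\end{proof}

Applied to $W=e^{t\El}w$ for all bounded continuous $w$, the lemma shows that the Green's function of $\partial_t-\El$ satisfies
\begin{equation}\label{crude}
|G(\bx,\bxb,t)|\le Ce^{Ct}H_t(\bx-\bxb).
\end{equation}
For large times, its leading part is described by the Gaussian
\begin{equation}\label{gauss}
\mathcal H(\bx,t)=\frac{1}{4\pi t\sqrt{\theta d_\perp}}\,e^{-\frac{(\zeta+\alpha t)^2}{4\theta t}-\frac{y^2}{4d_\perp t}}
=\frac1{4\pi^2}\int_{\R^2}e^{i\nu\cdot\bx+t\Lambda(\nu)}\,d\xi .
\end{equation}
Here $\nu=\xi+ia$, and the identity holds for every fixed $a\in\R^2$. Choose a smooth function $\chi\colon\R\to[0,1]$ with $\chi(t)=0$ for $t\le2$ and $\chi(t)=1$ for $t\ge3$, and define $\Phi$ and $\GT$ by
\begin{equation}\label{decomp}
\Phi(\bx,\bxb,t)=\chi(t)\mathcal H(\bx-\bxb,t)u_\ad(\bar\zeta)^\top,\qquad G=u_\infty'(\zeta)\Phi+\GT .
\end{equation}

\begin{theo}\label{green}
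If $m$ is sufficiently large, then for all $\bx,\bxb\in\R^2$ and $t>0$,
\[
|\Phi|\le CH_t(\bx-\bxb),\qquad |\GT|+\sum_{1\le|b|\le3}|\partial^b\Phi|\le C(1+t)^{-1/2}H_t(\bx-\bxb).
\]
\end{theo}

The bounds on $\Phi$ are read off from~\eqref{gauss}: each spatial derivative gains a factor $t^{-1/2}$, we have $\mathcal H_t=\alpha\mathcal H_\zeta+\theta\mathcal H_{\zeta\zeta}+d_\perp\mathcal H_{yy}$, and $\chi'$ is supported in $[2,3]$. For $t\le3$, the bound on $\GT$ then follows from~\eqref{crude}. The case $t\ge3$ is proved in Appendix~\ref{app}.

We now fix $m>1$ such that Lemma~\ref{short} and Theorem~\ref{green} hold, and let $M>m$. With $M$ in place of $m$, convolution with $H_t$ maps $\Gamma(\cdot,s)$ exactly to $\Gamma(\cdot,t+s)$. Hence
\begin{equation}\label{conv}
H_t*\Gamma(\cdot,s)\le\frac Mm\,\Gamma(\cdot,t+s).
\end{equation}

\section{Nonlinear iteration scheme}\label{sec:scheme}

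We modify $f$ outside the ball of radius $\|u_\infty\|_\infty+1$ so that $f(u)+u$ has compact support. This is harmless, as we will show that $|u-u_\infty|\le1$. Now $f'$ and $f''$ are bounded, and the solution $u$ of~\eqref{comove} with $u(0)=u_\infty+v_0$ is global. Assume $\|v_0\|_\infty\le1$. Since $e^{t\A}$ is uniformly bounded on $L^\infty$ and $u_t=(\A-1)u+(f(u)+u)$, Duhamel's formula gives $\|u(t)\|_\infty\le C$ for all $t\ge0$.

\subsection{Perturbation equations}

For each constant $c\in\R$, the function $h_c(\bx,t)=u(\bx+c\be,t)-u_\infty(\zeta)$ solves
\begin{equation}\label{heq}
h_t=\A h+f(u_\infty+h)-f(u_\infty).
\end{equation}
We abbreviate $|h|_*=|h|+|\nabla h|+|\nabla h_\zeta|$, a function of $(\bx,t)$.

\begin{lem}\label{smooth}
Uniformly in $c\in\R$, we have
\begin{align}
|h_c(t)|+\sqrt{t-s}\,|\nabla h_c(t)|&\le CH_{t-s}*|h_c(s)|, && 0\le s<t\le s+2,\label{sm1}\\
|h_c(t)|_*&\le CH_1*|h_c(t-1)|, && t\ge1.\label{sm2}
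\end{align}
\end{lem}

\begin{proof}
The first bound is Lemma~\ref{short} applied to~\eqref{heq}. For $h=h_c$, the derivative $h_\zeta$ solves, in the mild sense,
\[
(\partial_t-\A)h_\zeta=f'(u_\infty+h)h_\zeta+\big(f'(u_\infty+h)-f'(u_\infty)\big)u_\infty' .
\]
So Lemma~\ref{short} also applies to $W=(h,h_\zeta)$ on $[t-\frac12,t]$. Combining it with~\eqref{sm1} on $[t-1,t-\frac12]$ gives~\eqref{sm2}.
\end{proof}

Taking $c=0$ in~\eqref{sm2}, we find
\begin{equation}\label{apriori}
\|u_\zeta(t)\|_\infty+\|u_{\zeta\zeta}(t)\|_\infty\le C,\qquad t\ge1 .
\end{equation}

Next, let $\psi$ be any smooth function that vanishes for $t\le2$, and define $v$ by~\eqref{defv}. Then
\[
v-u_\infty'\psi=Z\big(\bx,t,\psi(\bx,t)\big),\qquad\text{where}\quad Z(\bx,t,c)=h_c(\bx,t)-cu_\infty'(\zeta).
\]
For fixed $c$, with $h=h_c$, equation~\eqref{heq} and $\El u_\infty'=0$ give
\[
(\partial_t-\El)Z=f(u_\infty+h)-f(u_\infty)-f'(u_\infty)h,\qquad Z_c=h_\zeta,\qquad Z_{cc}=u_{\zeta\zeta}(\bx+c\be,t).
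\]
By the chain rule,
\begin{equation}\label{veq}
(\partial_t-\El)(v-u_\infty'\psi)=\Non,
\end{equation}
where
\begin{equation}\label{defN}
\begin{split}
\Non={}&f(u_\infty+h)-f(u_\infty)-f'(u_\infty)h+(\psi_t-\omega\psi_\zeta)h_\zeta\\
&-D\Big[(k^2\psi_{\zeta\zeta}+\psi_{yy})h_\zeta+2k^2\psi_\zeta h_{\zeta\zeta}+2\psi_yh_{\zeta y}+(k^2\psi_\zeta^2+\psi_y^2)Z_{cc}\Big].
\end{split}
\end{equation}
In this formula, all derivatives of $h=h_c$ are taken at fixed $c$, and $c=\psi(\bx,t)$ is substituted afterwards. Taylor's theorem and~\eqref{apriori} yield
\begin{equation}\label{Nbound}
|\Non|\le
\begin{cases}
C|h_0|^2, & t\le2,\\
C\big(|h_c|_*+|\psi_t|+|\nabla\psi|+|\nabla^2\psi|\big)^2\big|_{c=\psi(\bx,t)}, & t\ge2.
\end{cases}
\end{equation}

\subsection{Integral formulation}

Write $\Phi(t)$ and $\GT(t)$ for the integral operators with the kernels in~\eqref{decomp}. We define the phase by
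\begin{equation}\label{psiint}
\psi(t)=-\Phi(t)v_0-\int_0^t\Phi(t-s)\Non(s)\,ds .
\end{equation}
Because $\Phi(t)=0$ for $t\le2$, this is an explicit recursion. It gives $\psi=0$ on $[0,2]$. Once $\psi$ is known on $[0,T]$, formula~\eqref{defN} gives a bounded continuous $\Non$ on $\R^2\times[0,T]$, and~\eqref{psiint} then gives $\psi$ on $[0,T+2]$. Derivatives of~\eqref{psiint} fall on the smooth kernel $\Phi$ and produce no boundary terms. Thus $\psi$ is defined and smooth for all $t\ge0$, and each of its derivatives is bounded on bounded time intervals.

Applying Duhamel's formula to~\eqref{veq} and adding $u_\infty'$ times~\eqref{psiint}, we obtain
\begin{equation}\label{vint}
v(t)=\GT(t)v_0+\int_0^t\GT(t-s)\Non(s)\,ds .
\end{equation}

\section{Nonlinear stability analysis}\label{sec:nonlinear}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $E\le E_0\le1$. We show by induction on the integer $T\ge2$ that, for small $E_0$,
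\begin{equation}\label{induct}
|\Non(\bx,t)|\le E(1+t)^{-3/2}\Gamma(\bx,t),\qquad \bx\in\R^2,\quad 0\le t\le T.
\end{equation}
No constant below depends on $T$. For $t\le2$, estimates~\eqref{sm1} and~\eqref{conv} give $|h_0|\le CE\Gamma$. Hence $|\Non|\le CE^2\Gamma$ by~\eqref{Nbound}, and~\eqref{induct} holds for $T=2$ if $E_0$ is small. Suppose now that it holds for some $T\ge2$.

\medskip\noindent\emph{Step 1: the phase and the modulated perturbation.}
We insert Theorem~\ref{green} and~\eqref{induct} into~\eqref{psiint} and~\eqref{vint}. We then use~\eqref{conv}, the integrability of $(1+s)^{-3/2}$, and
\[
\int_0^t(1+t-s)^{-1/2}(1+s)^{-3/2}\,ds\le C(1+t)^{-1/2}.
\]
Since~\eqref{psiint} involves $\Non(s)$ only for $s\le t-2$, the result is
\begin{align}
|\psi|\le CE\,\Gamma,\qquad \sum_{1\le|b|\le3}|\partial^b\psi|&\le CE(1+t)^{-1/2}\Gamma, && t\le T+1,\label{psibound}\\
|v|&\le CE(1+t)^{-1/2}\Gamma, && t\le T.\label{vbound}
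\end{align}

\medskip\noindent\emph{Step 2: freezing the phase.}
Fix $\bx\in\R^2$ and $t\in[T,T+1]$, and put $c=\psi(\bx,t)$. We claim that
\begin{equation}\label{frozen}
|h_c(\bx,t)|_*\le CE(1+t)^{-1/2}\Gamma(\bx,t).
\end{equation}
In view of~\eqref{sm2}, we estimate $h_c(\bxb,t-1)$ for an arbitrary $\bxb\in\R^2$. The definitions of $h_c$ and $v$, together with~\eqref{apriori}, give
\begin{equation}\label{compare}
|h_c(\bxb,t-1)|\le|v(\bxb,t-1)|+C|\psi(\bx,t)-\psi(\bxb,t-1)| .
\end{equation}
Join the two points by the segment $(\bx_\sigma,t_\sigma)=(\bx-\sigma(\bx-\bxb),t-\sigma)$, $0\le\sigma\le1$, and let $X=\bx-\bxb+\alpha\be$. Then $\bx+\alpha t\be=(\bx_\sigma+\alpha t_\sigma\be)+\sigma X$ and $1+t=(1+t_\sigma)+\sigma$, so the Cauchy--Schwarz inequality gives
\[
\frac{|P(\bx+\alpha t\be)|^2}{1+t}\le\frac{|P(\bx_\sigma+\alpha t_\sigma\be)|^2}{1+t_\sigma}+\sigma|X|^2 .
\]
Therefore $\Gamma(\bx_\sigma,t_\sigma)\le2e^{|X|^2/M}\Gamma(\bx,t)$ along the whole segment. We bound the first term in~\eqref{compare} by~\eqref{vbound}, and the second by the mean value theorem and~\eqref{psibound}. This gives
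\[
|h_c(\bxb,t-1)|\le CE(1+t)^{-1/2}\Gamma(\bx,t)\,(1+|X|)\,e^{|X|^2/M}.
\]
As $H_1(\bx-\bxb)=(\pi m)^{-1}e^{-|X|^2/m}$ and $M>m$, the integral in~\eqref{sm2} converges, and~\eqref{frozen} follows.

\medskip\noindent\emph{Step 3: closing the induction.}
For $t\in[T,T+1]$, estimates~\eqref{Nbound}, \eqref{psibound} and~\eqref{frozen}, and the inequality $\Gamma\le(1+t)^{-1/2}$, show that
\[
|\Non|\le CE^2(1+t)^{-1}\Gamma^2\le CE^2(1+t)^{-3/2}\Gamma .
\]
If $CE_0\le1$, this is~\eqref{induct} for $T+1$. Hence~\eqref{psibound} and~\eqref{vbound} hold for all $t\ge0$, which proves~\eqref{shifted}, and~\eqref{frozen} holds for all $t\ge2$.

\medskip\noindent\emph{Step 4: the unshifted solution.}
By~\eqref{apriori}, and since $\psi=0$ for $t\le2$,
\[
|u-u_\infty|\le|v|+C|\psi|\le CE\,\Gamma .
\]
For small $E_0$ this is at most $1$, so $u$ solves the equation with the original $f$. The gradient bound in~\eqref{unshifted} follows from~\eqref{sm1} with $c=0$ and $s=\max\{0,t-1\}$, and~\eqref{conv}. It includes the bound on $u_y$ for $t\le2$. For $t\ge2$, estimate~\eqref{frozen} gives
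\[
\big(|u_y|+|u_{\zeta y}|\big)(\bx+\psi(\bx,t)\be,t)\le CE(1+t)^{-1/2}\Gamma(\bx,t).
\]
The map $\zeta\mapsto\zeta+\psi(\zeta,y,t)$ is onto, because $\psi$ is bounded and continuous. So $\|u_{\zeta y}(t)\|_\infty\le C(1+t)^{-1/2}$, and
\[
|u_y(\bx,t)|\le|u_y(\bx+\psi(\bx,t)\be,t)|+\|u_{\zeta y}(t)\|_\infty|\psi(\bx,t)|\le CE(1+t)^{-1/2}\Gamma(\bx,t).\qedhere
\]
\end{proof}

\begin{rem}
In~\cite[Remark~5.1]{RS}, the estimates obtained there for $v$ when $r=1$, for $u_\zeta-u_\infty'$ when $r=2$, and for $u_y$ in both cases are identified as possibly suboptimal. Theorem~\ref{main} gives the rates predicted in that remark in each case. Localization is needed to close the induction through the inequality $\Gamma\le(1+t)^{-1/2}$ in Step~3, so the proof does not cover perturbations that are merely bounded.
\end{rem}

\appendix

\section{Proof of the long-time estimate}\label{app}

We prove the bound on $\GT$ in Theorem~\ref{green} for $t\ge3$. Let $m_0$ be a value of $m$ for which~\eqref{crude} and the bounds on $\Phi$ hold; the constants in this appendix depend on $m_0$ but not on $m$. Put $X=\bx-\bxb+\alpha t\be$. It suffices to find $C,C_1>0$ with
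\begin{equation}\label{goal}
|\GT(\bx,\bxb,t)|\le Ct^{-3/2}e^{-a\cdot X+C_1|a|^2t}\qquad\text{for all }a\in\R^2,
\end{equation}
since the choice $a=X/(2C_1t)$ then gives the result for $m\ge4C_1$. Throughout, $\nu=\xi+ia$ with $\xi,a\in\R^2$.

\subsection{Reduction to the torus}

We have $G(\bx+j,\bxb+j,t)=G(\bx,\bxb,t)$ for $j\in\Z^2$. Applying $e^{-i\nu\cdot\bx}e^{t\El}e^{i\nu\cdot\bx}$ to periodic functions shows that $e^{t\El_\nu}$ has the kernel
\[
K_\nu(\bx,\bxb,t)=\sum_{j\in\Z^2}e^{i\nu\cdot(\bxb+j-\bx)}G(\bx,\bxb+j,t)
\]
on $\T^2\times\T^2$. By~\eqref{crude}, the series converges uniformly for $\bx,\bxb\in[0,1]^2$ and $(\nu,t)$ in compact subsets of $\C^2\times(0,\infty)$. Multiplying by $e^{i\nu\cdot(\bx-\bxb)}$ gives a Fourier series in $\xi$ whose constant term is $G(\bx,\bxb,t)$. Together with~\eqref{gauss} and~\eqref{decomp}, this yields, for every $a\in\R^2$,
\begin{equation}\label{rep}
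\GT(\bx,\bxb,t)=\frac1{4\pi^2}\int_{\R^2}e^{i\nu\cdot(\bx-\bxb)}\Big[\mathbf 1_Q(\xi)K_\nu(\bx,\bxb,t)-e^{t\Lambda(\nu)}u_\infty'(\zeta)u_\ad(\bar\zeta)^\top\Big]d\xi .
\end{equation}

For an operator $S$ on $\T^2$ with a continuous kernel, let $\|S\|$ be the supremum norm of that kernel. Since $\T^2$ has measure one,
\begin{equation}\label{norms}
\|S_1S_2\|\le\|S_1\|\,\|S_2\|,\qquad \|S_1BS_2\|\le\|S_1\|\,\|B\|_{L^2\to L^2}\|S_2\|
\end{equation}
for any bounded operator $B$ on $L^2$. In this norm, $e^{t\El_\nu}$ is analytic in $\nu$ and locally bounded in $(\nu,t)$ for $t>0$. The spectral projection $\Pi_\nu$ belonging to $\lambda(\nu)$ is also analytic in this norm near $\nu=0$, because $\Pi_\nu=e^{-2\lambda(\nu)}e^{\El_\nu}\Pi_\nu e^{\El_\nu}$.

\subsection{Exponentially damped modes}

For every sufficiently small $\rho\in(0,1)$ there exist $\kappa>0$ and $\delta\in(0,\rho]$ such that, for $\xi\in Q$, $|a|\le\delta$ and $t\ge1$,
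\begin{equation}\label{damped}
\|e^{t\El_\nu}-e^{t\lambda(\nu)}\Pi_\nu\|\le Ce^{-\kappa t}\ \text{ if }|\xi|\le\rho,\qquad
\|e^{t\El_\nu}\|\le Ce^{-\kappa t}\ \text{ if }|\xi|\ge\rho .
\end{equation}
To see this, let $R_\nu(t)$ denote either of the two families of operators; both satisfy $R_\nu(t+s)=R_\nu(t)R_\nu(s)$. Take $\nu=0$ for the first family, and $\nu\in Q\setminus\{0\}$ for the second. By Lemma~\ref{spec}, $R_\nu(t)\to0$ in the operator norm on $L^2$ as $t\to\infty$. Writing $R_\nu(t)=R_\nu(1)R_\nu(t-2)R_\nu(1)$ and using~\eqref{norms}, we find an $N\ge1$ with $\|R_\nu(N)\|<\frac12$. This inequality persists in a complex neighborhood of $\nu$, where it gives uniform exponential decay by~\eqref{norms}. The first bound follows, and the second follows by covering the compact set $\{\xi\in Q:|\xi|\ge\rho\}$ with finitely many such neighborhoods.

\subsection{Conclusion}

If $\rho$ is small and $|\xi|,|a|\le\rho$, then Lemma~\ref{spec} and $\|\Pi_\nu-\Pi_0\|\le C|\nu|$ give
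\[
\|e^{t\lambda(\nu)}\Pi_\nu-e^{t\Lambda(\nu)}\Pi_0\|\le C\big(|\nu|+t|\nu|^3\big)e^{t\Re\Lambda(\nu)+\eta t|\nu|^2/4}\le Ct^{-1/2}e^{t\Re\Lambda(\nu)+\eta t|\nu|^2/2}.
\]
Fix such a $\rho$, take $\kappa$ and $\delta$ from~\eqref{damped}, and decrease $\delta$ so that $|\alpha|\delta\le\kappa/2$. For $|\xi|\ge\rho$, the last expression also bounds $\|e^{t\Lambda(\nu)}\Pi_0\|$, since $t^{1/2}\le Ce^{\eta t\rho^2/2}$. Furthermore, $\Re\Lambda(\nu)\le-\alpha a_1-\eta|\xi|^2+C|a|^2$. Hence, for $|a|\le\delta$ and all $\xi\in\R^2$, the bracket in~\eqref{rep} is bounded by
\[
Ct^{-1/2}e^{-\alpha a_1t-\eta|\xi|^2t/2+C|a|^2t}+C\,\mathbf 1_Q(\xi)\,e^{-\alpha a_1t-\kappa t/2}.
\]
Multiplying by $|e^{i\nu\cdot(\bx-\bxb)}|=e^{-a\cdot(\bx-\bxb)}$ and integrating in $\xi$ proves~\eqref{goal} for $|a|\le\delta$.

For $|a|\ge\delta$, estimate~\eqref{crude} and the bound on $\Phi$ give
\[
|\GT|\le Ct^{-3/2}e^{Ct-|X|^2/(m_0t)}\le Ct^{-3/2}e^{Ct-a\cdot X+m_0|a|^2t/4}.
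\]
Since $t\le\delta^{-2}|a|^2t$, this is again~\eqref{goal}. The proof of Theorem~\ref{green} is complete. \qed

\end{document}
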